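\documentclass[preprint,12pt]{aastex}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\title{Chameleon multipoles of a rotating earth with an atmosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the multipole moments that a chameleon field adds to the geopotential, allowing for oblateness, rotation and a general three-dimensional density. The field is determined by the mean height of a fixed mass of material at the top of each vertical column. Starting from the nonlinear field equation, we prove this with an explicit error bound that covers all multipoles at once. Apart from an overall rescaling by the monopole anomaly $\alpha$, space-based and ground-based moments then differ by two terms. One is rotational, $\delta J_{2}\approx1.2\times10^{-3}\alpha$. The other is $\alpha$ times the mean geopotential height of the air above a definite screening pressure. The unknown interior of the earth drops out. For representative parameters the error is about 6\% of the rotational term, and the whole difference is below $10^{-3}\alpha$.
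\end{abstract}

\section{Introduction}

In chameleon gravity \citep{KWa,KWb} a scalar force is hidden in dense surroundings but can act on a small body in space. \citet{Morris} proposed to look for it by comparing the multipole moments $A_{l}^{m}$ of the geopotential found on the ground with the moments $B_{l}^{m}$ found from satellites. For a uniform spherical earth he obtained
\begin{equation}
\alpha\equiv B_{0}^{0}/A_{0}^{0}-1=6\beta^{2}\Delta_{E},\label{morris}
\end{equation}
where $\beta$ is the matter coupling and $\Delta_{E}$ is the thin shell factor, and he quoted a LAGEOS limit $\alpha<10^{-5}$--$10^{-8}$. The differences with $l>0$ were left undetermined.

Several approaches to nonspherical sources are available. A thin shelled body resembles an electrical conductor \citep{JF,Pourhasan}. The homogeneous spheroid was treated by \citet{JF} and by \citet{BCS}, who disagree on whether its scalar field is proportional to its Newtonian field. The work closest to ours is that of \citet{Levy}. They solved the nonlinear equation by finite elements for a sphere carrying one mountain and a spherical atmosphere. They found that the atmosphere can attenuate the signal, and that ignorance of the interior density limits its use. Geodesy with a Yukawa force was developed by \citet{Berge}, and oblateness has been included for a scalar obeying a linear equation \citep{BMT}. Recent chameleon bounds from earth orbit use a spherical source \citep{Feleppa}.

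The conductor analogy alone cannot supply the earth's moments, since it does not say where the conducting surface is. The shell may lie in the air, where its thickness is set by the scale height $H\approx7$ km. Moving parts of the surface by this amount changes the field by $H/R\sim10^{-3}$, where $R$ is the earth's radius, and this exceeds the signals to be calculated.

Here we locate the surface and bound the remaining error. The result, Eq.~(\ref{main}), requires no symmetry or equilibrium of the density, and height variations need not be small compared with the shell thickness. From it we obtain $B_{l}^{m}-A_{l}^{m}$ for every $l$ and $m$, Eq.~(\ref{comp}), and a closed expression for the atmospheric attenuation of topography.

\section{The chameleon model}

We set $c=1$ and $\kappa^{2}=8\pi G$, and work in the Newtonian limit with $u\equiv\beta\kappa\phi\ll1$. A test particle moves in the sum of $u$ and the Newtonian potential. Write the density as $\rho_{\infty}+\rho$, where $\rho_{\infty}$ is the ambient value and $\rho\geq0$ is bounded with compact support. The field equation is
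\begin{equation}
\nabla^{2}u=k\left[\rho-f(u)\right],\qquad k=8\pi G\beta^{2},\qquad f(u)=-\frac{V'(\phi)}{\beta\kappa}-\rho_{\infty}.\label{field}
\end{equation}
We consider a positive solution that tends at infinity to $u_{\infty}$, where $f(u_{\infty})=0$. The potential is assumed only to be convex and continuously differentiable for $\phi>0$, so that $f$ is nonincreasing. For $V\propto\phi^{-n}$ one has $f=\rho_{\infty}[(u_{\infty}/u)^{n+1}-1]$.

\subsection{Remarks}

\textbf{(1)} We use the maximum principle in the following form. A continuous function is nonpositive in a region if it is nonpositive on the boundary and at infinity, and is subharmonic wherever it is positive. Applied to $u-u_{\infty}$, this gives $u\leq u_{\infty}$, and hence $f(u)\geq0$.

\textbf{(2)} The thin shell approximation sets the field to zero in a core and drops $f$ elsewhere. When the core is not known in advance, this is an obstacle problem, called partial balayage in potential theory \citep{GS}. We need the following standard facts \citep{Friedman}. Let $\rho_{0}\geq0$ be bounded with compact support. Among nonnegative functions of finite Dirichlet energy that approach $u_{\infty}$, there is a unique minimizer $v$ of $\int(\frac12|\nabla v|^{2}+k\rho_{0}v)\,d^{3}x$. It is continuously differentiable and obeys
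\begin{equation}
\nabla^{2}v=k\rho_{0}\,\mathbf{1}_{\{v>0\}},\qquad
\int\left[\nabla v\cdot\nabla(v-\tilde v)+k\rho_{0}(v-\tilde v)\right]d^{3}x\leq0\label{obst}
\end{equation}
for every competitor $\tilde v$. We use $v$ as an intermediate step and bound its difference from $u$.

\textbf{(3)} The earth is taken to be isolated, the field follows the instantaneous density, and the satellite is an unscreened test particle.

\section{Potential Fields}

\subsection{Coordinates and columns}

To treat the flattening exactly we use spheroidal coordinates \citep{HM},
\begin{equation}
x+iy=a\sin\vartheta\,e^{i\varphi},\qquad z=b\cos\vartheta,\qquad a^{2}=b^{2}+E^{2}.
\end{equation}
Any focal radius $E\geq0$ is allowed, and $E=0$ gives spherical coordinates. With $\Omega=(\vartheta,\varphi)$ and $j=b^{2}+E^{2}\cos^{2}\vartheta\leq a^{2}$,
\begin{equation}
d^{3}x=j\,db\,d\Omega,\qquad j|\nabla F|^{2}=a^{2}(\partial_{b}F)^{2}+|\nabla_{\perp}F|^{2}.
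\end{equation}
Here $|\nabla_{\perp}F|^{2}=|\nabla_{\Omega}F|^{2}-(E/a)^{2}(\partial_{\varphi}F)^{2}$ lies between $0$ and $|\nabla_{\Omega}F|^{2}$, with $\nabla_{\Omega}$ the gradient on the unit sphere. A function of $b$ alone has $j\nabla^{2}F=(a^{2}F')'$. The harmonic function that replaces $1/r$ is
\begin{equation}
w(b)=\int_{b}^{\infty}\frac{db'}{a'^{2}}=\frac{1}{E}\arcsin\frac{E}{a}\geq\frac1a .
\end{equation}
We write $\langle F\rangle$ for the mean over $\Omega$, $\Vert F\Vert=\langle F^{2}\rangle^{1/2}$, and $F^{\circ}=F-\langle F\rangle$. The root mean square over a true sphere of radius $r$ is $\Vert F\Vert_{r}$. The $Y_{lm}$ are real harmonics of unit mean square.

\textbf{The layer:}\ \ Choose spheroids $S_{\pm}$ at $b=b_{\pm}$, with $0<b_{-}<b_{+}$. Subscripts $\pm$ denote values on them. Put
\begin{equation}
d=b_{+}-b_{-},\qquad\epsilon=\frac{d\,a_{+}^{2}}{b_{+}a_{-}^{2}}\approx\frac dR .
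\end{equation}
Let $\lambda_{\min}(b)$ and $\lambda_{\max}(b)$ be the infimum and supremum of $\rho j$ over $\Omega$. Our first assumption says that the layer is massive enough to contain the shell:
\begin{equation}
\sigma_{0}\equiv\int_{b_{-}}^{b_{+}}\lambda_{\min}\,db\geq\frac{u_{\infty}}{kw_{+}}.\tag{A}
\end{equation}

\textbf{Column averages:}\ \ The mass per unit solid angle between $b$ and $b_{+}$ is $\Sigma(b,\Omega)=\int_{b}^{b_{+}}\rho j\,db'$. The level with mass $\mu$ above it is $b_{\mu}(\Omega)=\sup\{b\leq b_{+}:\Sigma\geq\mu\}$, and we put $w_{\mu}=w(b_{\mu})$. In the air these levels are nearly isobars. Define the average over the uppermost mass $\sigma$ by
\begin{equation}
\bar F(\Omega)=\frac1\sigma\int_{0}^{\sigma}F(b_{\mu}(\Omega),\Omega)\,d\mu,
\end{equation}
and fix $\sigma$ and the scalar charge $Q$ by
\begin{equation}
Q\langle\bar w\rangle=u_{\infty},\qquad Q=k\sigma.\label{sigma}
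\end{equation}
The quantity $k\sigma\langle\bar w\rangle$ increases continuously with $\sigma$ from zero, and by (A) it is at least $u_{\infty}$ at $\sigma=\sigma_{0}$. Thus (\ref{sigma}) has a unique solution $\sigma\leq\sigma_{0}$. Our second assumption is that the levels have finite mean slope, with derivatives understood in the weak sense:
\begin{equation}
s(\Omega)\equiv\frac{a_{+}}{\sigma}\int_{0}^{\sigma}|\nabla_{\Omega}w_{\mu}|\,d\mu,\qquad\Vert s\Vert<\infty.\tag{B}
\end{equation}
The density itself may be discontinuous.

\textbf{Upward continuation:}\ \ Let $\mathcal{E}[F]$ be the harmonic function outside $S_{+}$ that equals $F$ on $S_{+}$ and vanishes at infinity. Let $\mathcal{N}F=-a^{2}\partial_{b}\mathcal{E}[F]$ on $S_{+}$. Both operators are diagonal in the $Y_{lm}$. By Dirichlet's principle the eigenvalue $N_{lm}\geq0$ of $\mathcal N$ is the minimum of
\[
\int_{b_{+}}^{\infty}\left\{a^{2}y'^{2}+\left[l(l+1)-m^{2}E^{2}/a^{2}\right]y^{2}\right\}db
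\]
over decaying $y$ with $y(b_{+})=1$. The choice $y=(b_{+}/b)^{l+1}$ gives $N_{lm}\leq(l+1)a_{+}^{2}/b_{+}$. Since $(l+1)^{2}\leq2l(l+1)$ for $l\geq1$,
\begin{equation}
\Vert\mathcal{N}F^{\circ}\Vert\leq\sqrt2\,(a_{+}^{2}/b_{+})\,\Vert\nabla_{\Omega}F\Vert.\label{dtn}
\end{equation}
Also, $\mathcal E$ is integration against a positive measure of mass at most one, so $\mathcal{E}[F]^{2}\leq\mathcal{E}[F^{2}]$. The mean of $\mathcal{E}[F^{2}]$ over a sphere enclosing $S_{+}$ is its monopole term, $\langle F^{2}\rangle/(w_{+}r)$. Hence
\begin{equation}
\Vert\mathcal{E}[F]\Vert_{r}\leq\Vert F\Vert\qquad(r\geq a_{+}).\label{cont}
\end{equation}

\subsection{Effect of the self-interaction}

Take $\rho_{0}=\rho$ inside $S_{+}$ and $\rho_{0}=0$ outside, and let $v$ be the solution of (\ref{obst}). In the integrals below, $w'=w(b')$.

\textbf{Below the layer:}\ \ Consider
\[
F(b)=k\int_{b_{-}}^{b_{+}}\lambda_{\min}(b')\max\{w'-w,0\}\,db'.
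\]
It is nonnegative and vanishes inside $S_{-}$. It obeys $\nabla^{2}F\leq k\rho_{0}$, and by (A) its limit at infinity is at least $u_{\infty}$. Where $v>F$ we have $v>0$, so $v-F$ is subharmonic there. Thus $v\leq F$. Outside $S_{+}$ the field $v$ is harmonic with nonnegative boundary values. Therefore
\begin{equation}
v=0\quad(b\leq b_{-}),\qquad v\geq u_{\infty}(1-w/w_{+})\quad(b\geq b_{+}).\label{core}
\end{equation}

\textbf{Lower bound:}\ \ For $b\geq b_{-}$ put
\[
\chi_{1}(b)=k\int_{b_{+}}^{\infty}\lambda_{\max}(b')\min\{w,w'\}\left[1-\frac{\max\{w,w'\}}{w_{-}}\right]db'.
\]
This is nonnegative, vanishes on $S_{-}$ and at infinity, and has $\nabla^{2}\chi_{1}\leq-k(\rho-\rho_{0})$. Where $v-\chi_{1}>u$ we have $v>0$, so that $\nabla^{2}(v-\chi_{1}-u)\geq kf(u)\geq0$. The maximum principle gives $u\geq v-\chi_{1}\geq v-\eta_{1}u_{\infty}$ outside $S_{-}$, with
\begin{equation}
\eta_{1}=\frac{k}{u_{\infty}}\int_{b_{+}}^{\infty}\lambda_{\max}\,w\left(1-\frac{w}{w_{-}}\right)db.\label{eta1}
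\end{equation}

\textbf{Upper bound:}\ \ Choose $L>b_{+}$ and $0<\tau<1$ such that
\begin{equation}
\rho\geq f(\tau u_{\infty})\quad\text{inside }S_{-}.\tag{C}
\end{equation}
Let $\zeta(b)=\max\{\tau,1-w/w_{+}\}$, and define
\[
\chi_{2}(b)=k\int_{b_{-}}^{L}a'^{2}f(\zeta(b')u_{\infty})\min\{w,w'\}\,db',\qquad
U=v+\chi_{2}+u_{\infty}\left[\tau+\frac{w(L)}{w_{+}}\right].
\]
By (\ref{core}), $U\geq\zeta u_{\infty}$ everywhere, and $U\geq u_{\infty}\geq u$ for $b\geq L$. At a point where $u>U$ we therefore have $b<L$ and $f(u)\leq f(\zeta u_{\infty})$. If the point is outside $S_{-}$, then $\nabla^{2}v\leq k\rho$ and $\nabla^{2}\chi_{2}\leq-kf(\zeta u_{\infty})$, so $\nabla^{2}(u-U)\geq0$. If it is inside $S_{-}$, then $U$ is locally constant and (C) gives the same inequality. Hence $u\leq U\leq v+\eta_{2}u_{\infty}$, with
\begin{equation}
\eta_{2}=\tau+\frac{w(L)}{w_{+}}+\frac{k}{u_{\infty}}\int_{b_{-}}^{L}a^{2}w\,f(\zeta u_{\infty})\,db.\label{eta2}
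\end{equation}
Inside $S_{-}$ the lower bound is trivial, since $v=0<u$. Thus everywhere
\begin{equation}
|u-v|\leq\eta\,u_{\infty},\qquad\eta=\max\{\eta_{1},\eta_{2}\}.\label{uv}
\end{equation}

\subsection{Multipole expansion}

\textbf{Trial field:}\ \ We let the uppermost mass $\sigma$ of each column act as the source for that column. With $\psi=Q\bar w^{\circ}$, define
\begin{equation}
\tilde v=\begin{cases}
k\displaystyle\int_{0}^{\sigma}\max\{w_{\mu}-w,0\}\,d\mu, & b\leq b_{+},\\[2ex]
u_{\infty}-Qw+\mathcal{E}[\psi], & b\geq b_{+}.
\end{cases}\label{trial}
\end{equation}
By (\ref{sigma}), both expressions equal $Q(\bar w-w_{+})\geq0$ on $S_{+}$. So $\tilde v$ is nonnegative, and by (B) it is a competitor in (\ref{obst}). It vanishes wherever $\Sigma\geq\sigma$, which includes the interior of $S_{-}$. In the layer,
\begin{equation}
a^{2}\partial_{b}\tilde v=k\max\{\sigma-\Sigma,0\},\qquad|\nabla_{\Omega}\tilde v|\leq Qs/a_{+}.\label{grad}
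\end{equation}
The second inequality holds for $\psi$ as well.

\textbf{Error:}\ \ We estimate $e=v-\tilde v$ by the energy method for variational inequalities \citep[cf.][]{Falk}. By (\ref{core}), $e=0$ inside $S_{-}$. Put
\[
X^{2}=\Big\langle\int_{b_{-}}^{b_{+}}a^{2}(\partial_{b}e)^{2}\,db\Big\rangle,\qquad
Y^{2}=\Big\langle\int_{b_{-}}^{b_{+}}|\nabla_{\perp}e|^{2}\,db\Big\rangle .
\]
Inequality (\ref{obst}) gives
\begin{equation}
X^{2}+Y^{2}\leq\frac{1}{4\pi}\int|\nabla e|^{2}d^{3}x\leq-\frac{1}{4\pi}\int\left(\nabla\tilde v\cdot\nabla e+k\rho_{0}e\right)d^{3}x.\label{energy}
\end{equation}
The right side has three parts. First take the vertical derivatives in the layer together with the matter term. Using (\ref{grad}) and $\partial_{b}\Sigma=-\rho j$, an integration by parts turns them into
\[
-Q\langle e_{+}\rangle-k\Big\langle\int_{\{\Sigma\geq\sigma\}}\rho j\,e\,db\Big\rangle\leq-Q\langle e_{+}\rangle,
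\]
because $e=v\geq0$ where $\Sigma\geq\sigma$. Next, $\tilde v$ is harmonic outside $S_{+}$, so by Green's identity the exterior contributes $\langle(Q-\mathcal{N}\psi)e_{+}\rangle$. Finally, the horizontal derivatives in the layer contribute at most $IY$, where $I=\sqrt d\,Q\Vert s\Vert/a_{+}$.

The terms $Q\langle e_{+}\rangle$ cancel. Since $IY\leq Y^{2}+I^{2}/4$, we are left with
\begin{equation}
X^{2}\leq\Vert\mathcal{N}\psi\Vert\,\Vert e_{+}\Vert+I^{2}/4.\label{X}
\end{equation}
Now we use the thinness of the layer. As $e_{+}=\int_{b_{-}}^{b_{+}}\partial_{b}e\,db$, the Schwarz inequality gives $\Vert e_{+}\Vert^{2}\leq(d/a_{-}^{2})X^{2}$. Let $P=\epsilon Q\Vert s\Vert/a_{+}$. Combining (\ref{X}) with (\ref{dtn}) and $d/a_{-}\leq\epsilon$, we find
\[
\Vert e_{+}\Vert^{2}\leq\sqrt2\,P\,\Vert e_{+}\Vert+P^{2}/4,\qquad\text{so}\qquad
\Vert e_{+}\Vert\leq\tfrac12(\sqrt2+\sqrt3)P\leq1.6\,P.
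\]
Outside $S_{+}$ we have $e=\mathcal{E}[e_{+}]$, so (\ref{cont}) and (\ref{uv}) complete the proof of the following statement.

\textbf{Result:}\ \ \textit{Let $u$ be a positive solution of (\ref{field}), and suppose that (A), (B) and (C) hold. Then for every $r\geq a_{+}$,}
\begin{equation}
\big\Vert\,u-u_{\infty}+Qw-Q\,\mathcal{E}[\bar w^{\circ}]\,\big\Vert_{r}\leq1.6\,\epsilon\Vert s\Vert\,\frac{Q}{a_{+}}+\eta\,u_{\infty}.\label{main}
\end{equation}

By Parseval's identity, this bounds the sum of the squared errors of all the harmonic coefficients on the sphere. The geometric error is the product of two small numbers, the relative thickness of the layer and the slope of the levels.

To interpret the result, take $E=0$ and let $\bar h\simeq-R^{2}\bar w^{\circ}$ be the variation of the mean height of the uppermost mass $\sigma$. For $ld\ll R$,
\begin{equation}
u-u_{\infty}\simeq-\frac Qr\Big[1+\sum_{l\geq1,m}\frac{\bar h_{lm}}{R}\Big(\frac Rr\Big)^{l}Y_{lm}\Big].\label{height}
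\end{equation}
The equivalent conductor thus passes through the center of mass of the top of each column.

\textbf{A check:}\ \ For a homogeneous spheroid, $v$ can be found exactly. The shell between the surface and a similar spheroid, smaller by a factor $t$, has a potential that is constant in the cavity and weaker elsewhere. This is Newton's theorem \citep{Chandra}. Choosing $t$ so that the field vanishes in the cavity therefore solves (\ref{obst}). The scalar quadrupole per unit charge is
\begin{equation}
J_{2}^{\phi}R^{2}=\frac{E^{2}}{5}\,\frac{1-t^{5}}{1-t^{3}}=\frac{E^{2}}{3}\left[1-(1-t)+\cdots\right].\label{check}
\end{equation}
In (\ref{main}), with $S_{+}$ on the surface, the term $Qw$ supplies $E^{2}/3$. To leading order $\bar w-w_{+}=\sigma/(2\rho ja^{2})$, so $\bar w^{\circ}=-(1-t)E^{2}P_{2}(\cos\vartheta)/3R^{3}$. This reproduces the correction in (\ref{check}). The thin shell limit agrees with \citet{JF}. The confocal core assumed by \citet{BCS} gives the Newtonian value $E^{2}/5$ instead, but it leaves a quadrupole field in the core, where a screened field is pinned.

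\section{Comparison}

Let $M$ and $\Phi$ be the mass and Newtonian potential of the matter inside $S_{+}$, and put $\alpha=Q/GM$. For a uniform sphere with a thin shell this agrees with (\ref{morris}). We take the ground to lie inside $S_{-}$, where $v=0$. Following \citet{Morris}, we identify the $A_{l}^{m}$ with the moments of $\Phi$, the ordinary attraction of the air having been allowed for. The $B_{l}^{m}$ are the moments of $\Psi=\Phi+u-u_{\infty}$ on a sphere of radius $r\geq a_{+}$.

We now express $\bar w$ through the geopotential $W=\Phi-\frac12\omega^{2}(x^{2}+y^{2})$, where $\omega$ is the rotation rate. Choose a level $b_{*}$ near the mean height of the shell. As in the classical theory of the level ellipsoid \citep{HM}, define the harmonic function
\begin{equation}
\Phi_{\omega}=-\frac{\omega^{2}a_{*}^{2}}{3}\,\frac{y_{2}(b)}{y_{2}(b_{*})}\,P_{2}(\cos\vartheta),\qquad
y_{2}(b)=\frac12\Big[\Big(1+\frac{3b^{2}}{E^{2}}\Big)\arctan\frac Eb-\frac{3b}{E}\Big],
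\end{equation}
and write
\begin{equation}
T=\Phi+GMw-\Phi_{\omega},\qquad
D=\Phi_{\omega}-\frac{\omega^{2}}{3}\left[a^{2}(1-P_{2})-a_{*}^{2}\right].
\end{equation}
The anomalous potential $T$ has no monopole, so $T=\mathcal{E}[T_{+}^{\circ}]$ outside $S_{+}$. The function $D$ vanishes at $b=b_{*}$. We have identically $W=-GMw+T+D-\omega^{2}a_{*}^{2}/3$, and averaging over a column gives
\[
Q\bar w^{\circ}=\alpha\,(-\bar W+\bar T+\bar D)^{\circ}.
\]
Also $-Qw=\alpha(\Phi-\Phi_{\omega}-T)$. On inserting these two relations in (\ref{main}), $T$ survives only in the difference $\bar T-T_{+}$. With (\ref{cont}) we obtain, for every $r\geq a_{+}$,
\begin{equation}
\big\Vert\Psi-(1+\alpha)\Phi-\alpha K\big\Vert_{r}\leq\alpha\,\frac{GM}{a_{+}}\,\Theta,\qquad
K=-\Phi_{\omega}-\mathcal{E}[\bar W^{\circ}],\label{comp}
\end{equation}
where
\begin{equation}
\Theta=1.6\,\epsilon\Vert s\Vert+\eta\,a_{+}\langle\bar w\rangle+\frac{a_{+}}{GM}\,\Vert\bar T-T_{+}+\bar D\Vert.\label{Theta}
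\end{equation}
The last term is also a product of small quantities, since $|\bar T-T_{+}|\leq d\sup|\partial_{b}T|$ and $|\bar D|\leq\overline{|b-b_{*}|}\,\sup|\partial_{b}D|$. To leading order in $d/R$ and $E^{2}/R^{2}$, $\partial_{b}D=\omega^{2}R(5P_{2}-2)/3$.

Equation (\ref{comp}) says that $B_{l}^{m}-A_{l}^{m}=\alpha(A_{l}^{m}+K_{l}^{m})$ within the stated error, where the $K_{l}^{m}$ are the moments of $K$. The first term only rescales $GM$. It is removed by using the normalized coefficients defined by $\Phi=-(GM/r)\sum(R/r)^{l}C_{lm}Y_{lm}$, and likewise for $\Psi$ with its own monopole. Let $\bar Z=\bar W^{\circ}/g$ be the variation of the mean geopotential height of the shell, with $g$ the surface gravity. For low degrees,
\begin{equation}
C_{lm}^{\text{space}}-C_{lm}^{\text{ground}}\simeq\alpha\left[\frac{\bar Z_{lm}}{R}-\frac{q}{3\sqrt5}\,\delta_{l2}\delta_{m0}\right],\qquad q=\frac{\omega^{2}R^{3}}{GM}.\label{stokes}
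\end{equation}
Besides the error $\Theta$, this simplified form drops relative corrections of order $\alpha$, $lE^{2}/R^{2}$, and $l$ times the altitude of $S_{+}$ over $R$.

No model of the interior enters (\ref{stokes}). A buried mass does affect the scalar field, because it raises the level surfaces and the air with them. But it changes the scalar and Newtonian fields in the same proportion, and so cancels from the difference. The centrifugal force also displaces the air, but is absent from $\Phi$. It leaves the term $q/3$, which is familiar from Clairaut's relation between flattening and $J_{2}$. In an atmosphere at rest the isobars are level surfaces, and to leading order this term is all that remains.

\section{Numerical Estimates}

We take $V\propto1/\phi$, $\beta=1$ and $\rho_{\infty}=10^{-21}$ kg m$^{-3}$. As a benchmark we use $\alpha=10^{-8}$, the tight end of the range quoted by \citet{Morris}. Atmospheric values are rounded from the \citet{US76}.

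\textbf{Screening pressure:}\ \ From $k\sigma=\alpha GM$ we have $\sigma=\alpha M/8\pi\beta^{2}$. In vertical hydrostatic balance, the base of the shell is near the pressure
\begin{equation}
p_{*}\simeq\frac{g\sigma}{R^{2}}\approx5.7\times10^{10}\,\frac{\alpha}{\beta^{2}}\ \text{Pa}.
\end{equation}
Then $\bar Z$ is, to leading order, the variation of $p_{*}^{-1}\int_{0}^{p_{*}}Z(p)\,dp$, where $Z(p)$ is the geopotential height used in meteorology. For the benchmark, $p_{*}\approx570$ Pa. The shell begins near 35 km and has a mean height near 42 km.

\textbf{Error budget:}\ \ We choose $E$ so that $b=b_{*}$ approximates a level surface, and place $S_{-}$ at 25 km and $S_{+}$ at 100 km. The pressure on $S_{-}$ is about $4p_{*}$, which leaves ample room for (A), and $\epsilon\approx0.012$.

The air above $S_{+}$ has mass about $6\times10^{-5}\sigma$, so (\ref{eta1}) gives $\eta_{1}\lesssim2\times10^{-6}$. In (\ref{eta2}), $k\rho_{\infty}/u_{\infty}\approx2.7\times10^{-30}$ m$^{-2}$. With $L=4\times10^{14}$ m, the terms from outside $S_{+}$ add to about $3\times10^{-8}$, and the rest is
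\[
\tau+\frac{k\rho_{\infty}}{u_{\infty}}\,\frac{Rd}{\tau^{2}}\approx\tau+\frac{1.3\times10^{-18}}{\tau^{2}}.
\]
The choice $\tau=1.4\times10^{-6}$ gives $\eta\lesssim3\times10^{-6}$. Condition (C) then asks only for $\rho\gtrsim5\times10^{-10}$ kg m$^{-3}$ below 25 km.

We adopt $\Vert s\Vert=10^{-3}$, the geostrophic slope for a wind of 100 m s$^{-1}$ at middle latitudes. We also adopt $|\partial_{b}T|\lesssim5\times10^{-5}g$ in root mean square, and $\overline{|b-b_{*}|}\lesssim7$ km. The three terms of (\ref{Theta}) are then
\begin{equation}
\Theta\approx(1.9+0.3+0.7)\times10^{-5}\approx3\times10^{-5}.
\end{equation}

\subsection{Estimated Signals}

\textbf{Rotation:}\ \ Since $y_{2}\rightarrow\frac{2}{15}(E/r)^{3}$ at large $r$, the term $\Phi_{\omega}$ gives
\begin{equation}
\delta J_{2}=\frac{\alpha}{1+\alpha}\,\frac{2\omega^{2}a_{*}^{2}E^{3}}{45\,y_{2}(b_{*})\,GMR^{2}}\approx1.19\times10^{-3}\,\alpha,
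\end{equation}
with $R$ the equatorial radius. As $J_{2}=1.083\times10^{-3}$, rotation makes $B_{2}^{0}/A_{2}^{0}-1\approx2.1\alpha$, about twice the monopole anomaly. On $r=a_{+}$ the root mean square of $\Phi_{\omega}$ is $5.2\times10^{-4}\,GM/a_{+}$, so $\Theta$ is about 6\% of this signal.

\textbf{Weather:}\ \ Stratospheric isobars vary in height by a few kilometers between the summer and winter poles. Taking $\Vert\bar Z\Vert\lesssim1.5$ km gives a contribution below $2.4\times10^{-4}$ in the same units. Adding the rotational term and the error,
\begin{equation}
\Vert\Psi-(1+\alpha)\Phi\Vert_{r=a_{+}}\lesssim8\times10^{-4}\,\alpha\,\frac{GM}{a_{+}}.\label{total}
\end{equation}
For $\alpha=10^{-8}$ this corresponds to about 50 $\mu$m of geoid height, while the monopole anomaly corresponds to 6 cm.

\textbf{Mountains:}\ \ For larger $\alpha/\beta^{2}$ the shell reaches the ground. Equation (\ref{main}) still applies, with $S_{-}$ placed in the rock. Let the surface have height $h$ and pressure $p_{s}$, with air of mass $\Sigma_{a}<\sigma$ above it. Suppose that the air density depends only on height, and neglect the thickness of the rock part of the shell. Then, up to a constant,
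\[
\sigma\bar h=\int_{h}^{\infty}h'\,\rho R^{2}\,dh'+(\sigma-\Sigma_{a})h .
\]
Since $d\Sigma_{a}/dh=-\rho R^{2}$, differentiation gives $d\bar h/dh=1-\Sigma_{a}/\sigma$. If $\Sigma_{a}\geq\sigma$, the mean height does not depend on $h$. Hence, for any temperature profile,
\begin{equation}
\frac{d\bar h}{dh}=\max\Big\{1-\frac{p_{s}}{p_{*}},\,0\Big\}.
\end{equation}
This is the factor by which the air attenuates relief in (\ref{height}), the effect studied numerically by \citet{Levy}. The error bound resolves it for relief much wider than $d$. When $p_{*}$ is below about 300 hPa, every summit on earth is hidden.

\textbf{Note:}\ \ Equations (\ref{main}) and (\ref{comp}) are proved under (A)--(C). The numbers in this section rest on adopted atmospheric values, and no new observational limit on $\alpha$ is claimed. The geoid undulations, about $5\times10^{-6}R$, are smaller than our error budget, so their cancellation is established to first order but is not numerically resolved for the real atmosphere. The bound weakens for steeper potentials: $\eta\approx6\times10^{-5}$ for $n=2$, and it becomes comparable to the signal for $n\geq3$. The scalar fields of the sun and moon have been omitted.

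\section{Summary}

The exterior chameleon field of a screened planet is fixed by the mean height of a definite mass at the top of each column. We have proved this from the nonlinear field equation, with an error equal to at most 1.6 times the relative layer thickness times the mean slope, plus an explicit term for the self-interaction and the outer atmosphere.

This determines the multipole differences proposed as a test by \citet{Morris}. After the monopole is scaled out, they consist of a rotational term and a meteorological term, and neither requires knowledge of the earth's interior. For representative parameters both are small. By (\ref{total}), a comparison of the higher multipoles must be about a thousand times more precise than a comparison of monopoles to reach the same $\alpha$. The meteorological term, however, changes with the seasons and can be computed from atmospheric data. It therefore provides a template for a search that needs no ground gravimetry.

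\begin{thebibliography}{}

\bibitem[Berg\'e et al.(2018)]{Berge} Berg\'e, J., Brax, P., Pernot-Borr\`as, M., \& Uzan, J.-P. 2018, Class. Quantum Grav., 35, 234001 (arXiv:1808.00340)

\bibitem[Burrage et al.(2015)]{BCS} Burrage, C., Copeland, E. J., \& Stevenson, J. 2015, Phys. Rev. D, 91, 065030 (arXiv:1412.6373)

\bibitem[Burrage et al.(2026)]{BMT} Burrage, C., Macdonald, A., \& Todarello, E. 2026, arXiv:2605.28248

\bibitem[Chandrasekhar(1969)]{Chandra} Chandrasekhar, S. 1969, Ellipsoidal Figures of Equilibrium (New Haven: Yale Univ. Press), Ch. 3

\bibitem[Falk(1974)]{Falk} Falk, R. S. 1974, Math. Comp., 28, 963

\bibitem[Feleppa et al.(2025)]{Feleppa} Feleppa, F., de Graaf, W. M., Brax, P., \& Lambiase, G. 2025, arXiv:2511.08448

\bibitem[Friedman(1982)]{Friedman} Friedman, A. 1982, Variational Principles and Free-Boundary Problems (New York: Wiley), Ch. 1

\bibitem[Gustafsson \& Sakai(1994)]{GS} Gustafsson, B., \& Sakai, M. 1994, Nonlinear Anal., 22, 1221

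\bibitem[Heiskanen \& Moritz(1967)]{HM} Heiskanen, W. A., \& Moritz, H. 1967, Physical Geodesy (San Francisco: Freeman), Chs. 1--2

\bibitem[Jones-Smith \& Ferrer(2012)]{JF} Jones-Smith, K., \& Ferrer, F. 2012, Phys. Rev. Lett., 108, 221101 (arXiv:1105.6085)

\bibitem[Khoury \& Weltman(2004a)]{KWa} Khoury, J., \& Weltman, A. 2004a, Phys. Rev. Lett., 93, 171104

\bibitem[Khoury \& Weltman(2004b)]{KWb} Khoury, J., \& Weltman, A. 2004b, Phys. Rev. D, 69, 044026

\bibitem[L\'evy et al.(2024)]{Levy} L\'evy, H., Berg\'e, J., \& Uzan, J.-P. 2024, Phys. Rev. D, 109, 084009 (arXiv:2310.03769)

\bibitem[Morris(2014)]{Morris} Morris, J. R. 2014, arXiv:1410.0220

\bibitem[Pourhasan et al.(2011)]{Pourhasan} Pourhasan, R., Afshordi, N., Mann, R. B., \& Davis, A.-C. 2011, JCAP, 12, 005 (arXiv:1109.0538)

\bibitem[U.S. Standard Atmosphere(1976)]{US76} U.S. Standard Atmosphere 1976 (Washington: NOAA, NASA, USAF)

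\end{thebibliography}

\end{document}
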